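# A short proof of Schnürer's theorem on the inverse Gauss curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a strictly convex surface in $\mathbb R^3$ expands with speed $1/K$, every ball that contains its centres of principal curvature continues to contain them. We prove this by a short maximum principle argument. It bounds the gradient and Hessian of the support function uniformly up to the blow-up time, and Schnürer's convergence theorem follows directly.

## 1. Introduction

We consider smooth closed surfaces in $\mathbb R^3$ that are strictly convex, meaning that their principal curvatures are positive. They move by
$$\partial_tX=\frac1K\,\nu, \tag{1}$$
where $K$ is the Gauss curvature and $\nu$ is the outer unit normal.

**Theorem** (Schnürer [11, Theorem 1.1]). *For every smooth closed strictly convex surface $M_0\subset\mathbb R^3$, equation (1) has a smooth strictly convex solution $M_t$ on a finite time interval $[0,T)$. As $t\uparrow T$, the surfaces $M_t$ converge to infinity, and $(T-t)M_t$ converges smoothly to the unit sphere $\mathbb S^2$.*

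We prove this in a quantitative form. The support function $u(\cdot,t)$ of $M_t$ satisfies
$$\Big\|u(\cdot,t)-\frac1{T-t}\Big\|_{C^j(\mathbb S^2)}\le C_j(M_0)\qquad\text{for all } j\ge0,\ t\in[0,T). \tag{2}$$

### Previous proofs

Schnürer's proof [11] has four ingredients besides parabolic regularity theory:

1. the monotonicity of $\max(\lambda_1-\lambda_2)^2/K^2$, a function of the principal curvatures $\lambda_i$ found by computer search and verified by a calculation of several pages;
2. a tensor maximum principle, which bounds the $\lambda_i$ from above;
3. two further test functions, which bound the rescaled speed from above and below;
4. the Aleksandrov reflection theorem of Chow–Gulliver [3] and McCoy [10], which bounds the oscillation of $u$.

Li [8] extended the method to the speeds $K^{-\alpha}$ with $\frac12\le\alpha\le1$.

Gerhardt [5] proved the theorem in all dimensions and for a large class of speeds, without ingredient 1. His is the simplest earlier proof that I know. It takes the oscillation bound from the reflection theorem and deduces a gradient bound. It then estimates the speed and the principal curvatures with separate test functions, both on bounded regions and after rescaling.

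### What is new

We replace these chains of estimates by one monotonicity statement.

**Proposition.** *Along any smooth closed strictly convex solution of (1), the quantity*
$$R(t)^2=\max\big\{|\nabla u|^2+\big(\nabla^2u(e,e)\big)^2:\ z\in\mathbb S^2,\ e\in T_z\mathbb S^2,\ |e|=1\big\}$$
*is non-increasing.*

Geometrically, $R(t)$ is the radius of the smallest ball about the origin that contains the focal set of $M_t$, that is, its centres of principal curvature. The origin is arbitrary, so the convex hull of the focal set can only shrink. I have not found this statement in the literature.

The Proposition gives at once the oscillation bound, the gradient bound, and the fact that both principal radii equal $u+O(1)$. Its proof needs no reflection principle, pinching estimate or evolution equation for a curvature tensor. It consists of choosing coordinates and differentiating a scalar equation twice in one variable. The argument uses dimension two, and it does not replace Gerhardt's more general theorem.

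The remaining ideas are known. The support function formulation is classical; see Urbas [12]. For expanding plane curves, Chow and Tsai [4] obtained a uniform bound on $u_{\theta\theta}$, and I recall the expression $u_\theta^2+u_{\theta\theta}^2$ from that setting. The blow-up rate is identified by comparison with spheres, as in [11]. Like the earlier proofs, ours uses general parabolic theory to pass from second derivatives to higher ones.

## 2. Setting and standard facts

Let $g$ and $\nabla$ be the metric and connection of $\mathbb S^2$, and put
$$r=r[u]=\nabla^2u+ug.$$
Smooth closed strictly convex surfaces correspond, through their support functions, to smooth functions $u$ with $r[u]>0$. The point with outer normal $z$ is $X(z)=\nabla u+uz$, and $dX=r$. So the eigenvalues of $r$ are the principal radii, and $\det r=1/K$.

We extend $u$ to $\mathbb R^3\setminus\{0\}$, homogeneously of degree one. At $z\in\mathbb S^2$ we then have $Du=X$, $D^2u\,z=0$, and $D^2u=r$ on $z^\perp$.

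Since $\partial_tX=\nabla u_t+u_tz$, equation (1) is equivalent to
$$u_t=\det r[u],\qquad r[u]>0. \tag{3}$$
The tangential term is removed by composing $X$ with the flow of $-r^{-1}\nabla u_t$. Equation (3) is parabolic, so it has a unique smooth solution on a maximal interval $[0,T)$; see [6].

Besides the scalar maximum principle and linear Schauder estimates [9], we quote only the following standard fact.

**Interior regularity.** *Let $u$ be a smooth solution of (3) on $\mathbb S^2\times[t_0,t_1)$ with $|u|+|\nabla u|\le\Lambda$ and $\Lambda^{-1}g\le r[u]\le\Lambda g$. For $\delta>0$, each space-time derivative of $u$ is bounded on $\mathbb S^2\times[t_0+\delta,t_1)$ by a constant depending only on $\Lambda$, $\delta$ and the order of the derivative.*

This is the $C^{2,\alpha}$ estimate for uniformly parabolic equations in two space variables [1, Theorem 5], followed by Schauder theory. It also follows from older results. The function $u_t$ solves the linearized equation, so it is Hölder continuous by Krylov–Safonov [7]. Caffarelli's elliptic estimate [2], applied to $(\det r)^{1/2}=u_t^{1/2}$, then bounds $u$ in $C^{2,\alpha}$ on each time slice. Since $u$ is Lipschitz in $t$, interpolation makes $\nabla^2u$ Hölder continuous in $t$, and Schauder theory applies.

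## 3. Proof of the Proposition

For a unit vector $e\in T_z\mathbb S^2$, put
$$F(z,e)=X(z)-r(e,e)\,z=\nabla u-\nabla^2u(e,e)\,z .$$
Then $R=\max|F|$. As $e$ turns, $F(z,e)$ sweeps out the segment between the two centres of principal curvature at $X(z)$. This gives the geometric description of $R$.

It suffices to prove the following.

**Claim.** *If $t_0>0$ and $R(t_0)>0$, there is a smooth function $q(t)\le R(t)^2$ with $q(t_0)=R(t_0)^2$ and $q'(t_0)\le0$.*

Indeed, suppose that $R(t_1)<R(t_2)$ for some $t_1<t_2$. For small $\varepsilon>0$, the continuous function $R^2-\varepsilon t$ attains its maximum over $[t_1,t_2]$ at some $t_0>t_1$. There $R(t_0)>0$, and every smooth $q$ touching $R^2$ from below at $t_0$ has $q'(t_0)\ge\varepsilon$. This contradicts the Claim.

Now fix $t_0$ as in the Claim.

### Step 1. Choice of the maximum point

*At time $t_0$, the maximum of $|F|$ is attained at a pair $(z_0,e_0)$ with $\nabla^2u(e_0,e_0)\ne0$.*

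Write $R=R(t_0)$, and suppose that a maximizing pair $(z,e)$ has $\nabla^2u(e,e)=0$. Then $|\nabla u(z)|=R$. Let $\gamma$ be the unit speed great circle leaving $z$ in the direction of $\nabla u$, and let $f=(u\circ\gamma)'$. Then
$$f(0)=R,\qquad f^2+f'^2\le|F(\gamma,\gamma')|^2\le R^2 .$$
So $\arccos(f/R)$ vanishes at $0$, and its derivative has modulus at most $1$ wherever $|f|<R$. Hence $f(s)\ge R\cos s$ on $[-\pi,\pi]$. Both sides have integral zero, so $f(s)=R\cos s$. At $s=\pi/2$ we get $\nabla^2u(\gamma',\gamma')=-R$, and there $(\gamma,\gamma')$ is a pair of the required kind.

Fix such a pair $(z_0,e_0)$ and write $F_0=F(z_0,e_0)$. Then $F_0\cdot z_0\neq0$. Also, $e_0$ maximizes $|\nabla^2u(e,e)|$ at $z_0$, so it is an eigenvector of $r$.

### Step 2. Restriction to a cylinder

Choose orthonormal coordinates in $\mathbb R^3$ so that $k=(0,0,1)$ is orthogonal to both $F_0$ and $e_0$. Put
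$$n=(\cos\theta,\sin\theta,0),\qquad e=(-\sin\theta,\cos\theta,0),\qquad x=n+yk,\qquad z=\frac{x}{|x|},$$
and define $U(\theta,y,t)=u(x,t)$.

The chain rule and Euler's relation $Du\cdot x=u$ give
$$Du\cdot e=U_\theta,\qquad Du\cdot k=U_y,\qquad Du\cdot n=U-yU_y .$$
Differentiating again, we find at $x$ that
$$a:=D^2u(e,e)=U_{\theta\theta}+U-yU_y,\qquad b:=D^2u(e,k)=U_{\theta y},\qquad c:=D^2u(k,k)=U_{yy}.$$

The vectors $e$ and $e'=(k-yn)/|x|$ form an orthonormal basis of $z^\perp$, and $k=(e'+yz)/|x|$. Since $D^2u(x)=D^2u(z)/|x|$,
$$a=\frac{r(e,e)}{|x|},\qquad b=\frac{r(e,e')}{|x|^2},\qquad c=\frac{r(e',e')}{|x|^3}.$$
In particular $a,c>0$. As $U_t=|x|\det r$, equation (3) becomes
$$U_t=(1+y^2)^{5/2}\,(ac-b^2). \tag{4}$$

Finally, $F(z,e)=Du-ax$ has components $F\cdot e=U_\theta$ and $F\cdot n=-U_{\theta\theta}$. Therefore
$$Q:=U_\theta^2+U_{\theta\theta}^2=|F|^2-(F\cdot k)^2\le R(t)^2 . \tag{5}$$

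### Step 3. The maximum principle

Since $F_0\cdot k=0$ and $F_0\cdot z_0\ne0$, we have $z_0\ne\pm k$. So $z_0$ corresponds to a point $(\theta_0,y_0)$ of the cylinder. At that point $e=\pm e_0$, because $e_0$ is orthogonal to $z_0$ and $k$. By (5), $Q(\cdot,\cdot,t_0)$ attains its maximum $R(t_0)^2$ there.

At $(\theta_0,y_0,t_0)$ we have $U_{\theta\theta}=-F_0\cdot x\ne0$. We also have $b=0$, because $e_0$ is an eigenvector of $r$. The identities
$$\tfrac12Q_\theta=U_{\theta\theta}\,(a_\theta+yb),\qquad \tfrac12Q_y=U_\theta\,b+U_{\theta\theta}\,b_\theta \tag{6}$$
hold everywhere. Both expressions vanish at the maximum, so at that point
$$b=b_\theta=a_\theta=0. \tag{7}$$

Differentiate (6), and use (7) and $b_y=c_\theta$. At the maximum this gives
$$\tfrac12Q_{\theta\theta}=U_{\theta\theta}\,a_{\theta\theta},\qquad \tfrac12Q_{yy}=U_\theta\,c_\theta+U_{\theta\theta}\,c_{\theta\theta}.$$
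Again by (7),
$$(ac-b^2)_\theta=a\,c_\theta,\qquad (ac-b^2)_{\theta\theta}=c\,a_{\theta\theta}+a\,c_{\theta\theta}.$$
The factor $(1+y^2)^{5/2}$ in (4) does not depend on $\theta$. Hence, at the maximum,
$$Q_t=2U_\theta U_{t\theta}+2U_{\theta\theta}U_{t\theta\theta}=(1+y^2)^{5/2}\,\big(c\,Q_{\theta\theta}+a\,Q_{yy}\big)\le0 .$$
So $q(t)=Q(\theta_0,y_0,t)$ satisfies the Claim. $\qquad\blacksquare$

## 4. Proof of the Theorem

Moving the origin changes $u$ by a fixed linear function, which does not affect (2). We may therefore assume $u(\cdot,0)>0$. With $R_0=R(0)$, the Proposition gives
$$|\nabla u|\le R_0,\qquad -R_0\,g\le\nabla^2u\le R_0\,g\qquad\text{on }\mathbb S^2\times[0,T). \tag{8}$$
Let $u_-(t)$ and $u_+(t)$ be the minimum and maximum of $u(\cdot,t)$. They are positive, increasing and locally Lipschitz. By (8), $u_+-u_-\le\pi R_0$.

**The time $T$ is finite.** At a spatial minimum of $u$ we have $r\ge ug$. At a spatial maximum we have $0<r\le ug$. So (3) gives
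$$(1/u_-)'\le-1\le(1/u_+)'\qquad\text{for almost every }t. \tag{9}$$
The first inequality shows that $T\le1/u_-(0)$.

**The surfaces converge to infinity.** The speed $S=u_t=\det r>0$ satisfies
$$S_t=(\operatorname{cof}r)^{ij}\,\nabla_i\nabla_jS+(\operatorname{tr}r)\,S,$$
where the cofactor matrix $\operatorname{cof}r$ is positive definite. So $\min S$ is non-decreasing.

Suppose that $u_+$ stays bounded. Then (8) bounds $r$ from above, and the lower bound on $\det r$ bounds $r$ from below by a positive multiple of $g$. By interior regularity, $u$ extends smoothly to $t=T$ with $r>0$. The solution then continues past $T$, a contradiction. Hence $u_+\to\infty$, and
$$\min_{M_t}|X|\ge u_-\ge u_+-\pi R_0\to\infty .$$

**Convergence in $C^2$.** Integrating (9) from $t$ to $T$ gives $u_-\le(T-t)^{-1}\le u_+$. Therefore
$$\Big|u-\frac1{T-t}\Big|\le\pi R_0 .$$
Together with (8), this proves (2) for $j\le2$.

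**Higher derivatives.** Fix $t\in[T/2,T)$ and put $\lambda=T-t$. For $s\in[-1,0]$ define
$$v(z,s)=\lambda\,u(z,t+\lambda s),\qquad \sigma(s)=\frac1{1-s}.$$
Both functions solve (3) with time variable $s$. By the case $j=2$ of (2), the difference $w=v-\sigma$ satisfies $\|w(\cdot,s)\|_{C^2}\le C_2\lambda$.

For $t$ close to $T$ it follows that $\frac14g\le r[v]\le2g$. Interior regularity then bounds all derivatives of $v$ for $s\in[-\frac12,0]$, independently of $t$. Subtracting the equations for $v$ and $\sigma$ gives
$$w_s=\tfrac12\operatorname{cof}\big(r[v]+\sigma g\big)^{ij}\,\big(\nabla_i\nabla_jw+w\,g_{ij}\big).$$
On $[-\frac12,0]$ this is a linear uniformly parabolic equation, and all derivatives of its coefficients are bounded independently of $t$. The interior Schauder estimates give
$$\|w(\cdot,0)\|_{C^j}\le C(j)\sup|w|\le C(j)\,\pi R_0\,\lambda .$$
Since $w(\cdot,0)=\lambda u(\cdot,t)-1$, dividing by $\lambda$ proves (2) for $t$ near $T$. On compact subintervals of $[0,T)$, (2) holds by smoothness.

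By (2), the embeddings $(T-t)X=(T-t)(\nabla u+uz)$ converge to the inclusion $\mathbb S^2\subset\mathbb R^3$ in every $C^j$, at rate $O(T-t)$. $\qquad\blacksquare$
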